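# One linear system suffices: a short proof of the Riccati–WZNW–Toda correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira, Gomes, Razumov, Saveliev and Zimerman showed that the multidimensional Toda equations are a reduction of the generalised WZNW equations. They described all solutions of the reduced system and integrated the associated Riccati-type equations. We give a short self-contained proof, including the general solution of the Toda equations, which they quote from earlier work. The main step is a telescoping product of boundary values. It replaces the auxiliary Gauss decompositions used in earlier proofs.

## 1. Known proofs and what is new

The paper [1] has no numbered theorems. Its main result, developed in its Sections 2 and 5–7, is stated in full in Section 2 below.

**Known proofs.** In two dimensions, the general Toda solution is due to Leznov and Saveliev [3], and the reduction from WZNW to Balog, Fehér, O'Raifeartaigh, Forgács and Wipf [4]. The explicit WZNW field over a Toda solution was given by Gervais, O'Raifeartaigh, Razumov and Saveliev [5].

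In arbitrary dimension, the only proof I know is that of [1], which rests on the integration theorem of Razumov and Saveliev [2]. That theorem is proved by integrating a flat connection and taking two local, shifted Gauss decompositions of the resulting frame. One then shows that their leading factors each depend on only half of the variables. It is proved for constant coefficients $c_\pm$, and [1] asserts the extension to variable coefficients in a footnote.

The shortest argument I know covers only two dimensions and does not treat the Riccati equations. It appears in Bilal [6, §2.1], following Gervais and Saveliev [7]. It solves two families of linear equations to build a WZNW field, checks a second-order identity, and splits the field into two chiral factors. It then Gauss-decomposes both factors, taking the existence of these decompositions for granted, and transfers the constraints to them.

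**The new proof.** The Toda equations, the WZNW constraints and the equations for the integration data are all instances of one linear system for a pair $(A,B)$. The Toda equations for $\gamma$ say that this system has a solution with $A\gamma=B$. For that solution,

$$
\big[A(0,y)^{-1}A(x,y)\big]\;\gamma(x,y)\;\big[B(x,y)^{-1}B(x,0)\big]=A(0,y)^{-1}B(x,0).
$$

The left side is already a Gauss decomposition. The right side is already a function of $y$ times a function of $x$. This one identity therefore produces both the WZNW field and the general solution formula.

The table compares the proofs in the hard direction, from a Toda solution to its integration data and its WZNW field.

| | [1] with [2] | [6] | Here |
|---|---|---|---|
| Dimension | any | two | any |
| Systems integrated | one flat connection | two linear families, then WZNW | one flat connection |
| Auxiliary Gauss decompositions | two | two | none |
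| Why the data depend on $x$ or $y$ alone | a graded computation | a second-order identity | they are restrictions to the axes |
| Data and WZNW field | separate steps | separate steps | one identity |

The proof also handles variable $c_\pm$, gives the data explicitly on the whole domain, and needs no density assumption on the Gauss decomposition.

**Credit.** Lemmas 1 and 2 below are the usual zero-curvature and constraint computations [1, 2, 4], rewritten in terms of one system and proved in full. The Riccati linearisation is the computation of [1, §2], arranged as an equivalence in the manner of Lie systems [11]. Integrating along two special paths is mentioned in [8, §4], which then proceeds algebraically. Recovering solutions from data on characteristics is a classical idea; see [9] and [10, §2]. What is new here is the proof that results from organising the whole correspondence around the identity above.

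## 2. Statement

Let $G$ be a real or complex matrix Lie group with graded Lie algebra $\mathfrak g=\bigoplus_{m\in\mathbb Z}\mathfrak g_m$. Let $G_{<0},G_0,G_{>0}$ be the connected subgroups with Lie algebras $\mathfrak g_{<0},\mathfrak g_0,\mathfrak g_{>0}$.

As in [1, 2], we assume that multiplication $G_{<0}\times G_0\times G_{>0}\to G$ is injective. Its differential is invertible by the product rule, so it is a diffeomorphism onto an open set $\Omega$. We write $g=g_{<0}\,g_0\,g_{>0}$ for this *Gauss decomposition* of $g\in\Omega$. On $\mathfrak g$, the same subscripts denote projections.

Conjugation by $G_0$ preserves the grading. Hence for $g\in\Omega$, $n\in G_{<0}$, $h,k\in G_0$ and $u\in G_{>0}$, the product $nhgku$ has the Gauss decomposition

$$
nhgku=(n\,h g_{<0}h^{-1})\,(h g_0k)\,(k^{-1}g_{>0}k\,u). \tag{1}
$$

Let $X$ and $Y$ be convex open neighbourhoods of $0$ in Euclidean spaces, with coordinates $x^i$ and $y^j$. In [1] both are the whole space, and $x=z^-$, $y=z^+$. Write $\partial_{-i},\partial_{+j}$ for the partial derivatives and $d_-,d_+$ for the exterior derivatives in $x$ and $y$. All maps are smooth. For complex $G$, the same proofs apply to holomorphic maps.

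A form $\alpha=\sum\alpha_i\,dz^i$ is *flat* if $\partial_i\alpha_j-\partial_j\alpha_i+[\alpha_i,\alpha_j]=0$ for all $i,j$.

Fix forms $c_-=\sum c_{-i}(x)\,dx^i$ and $c_+=\sum c_{+j}(y)\,dy^j$ with values in $\mathfrak g_{-1}$ and $\mathfrak g_{1}$, such that $[c_{-i},c_{-j}]=[c_{+i},c_{+j}]=0$.

The *Toda equations* for $\gamma:X\times Y\to G_0$ are

$$
d_-(\gamma c_-\gamma^{-1})=0,\qquad d_+(\gamma^{-1}c_+\gamma)=0,\qquad
\partial_{+j}(\gamma^{-1}\partial_{-i}\gamma)=[c_{-i},\gamma^{-1}c_{+j}\gamma]. \tag{T}
$$

The *generalised WZNW equations* and the *constraints* for $\psi:X\times Y\to G$ are

$$
\partial_{+j}(\psi^{-1}\partial_{-i}\psi)=0, \tag{W}
$$

$$
(\psi^{-1}d_-\psi)_{<0}=c_-,\qquad (d_+\psi\,\psi^{-1})_{>0}=-c_+. \tag{C}
$$

Given $\mathfrak g$-valued forms $\lambda_-$ on $X$ and $\lambda_+$ on $Y$, the *Riccati-type equations* for $u(x)\in G_{>0}$ and $n(y)\in G_{<0}$ are the two independent systems

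$$
du\,u^{-1}=(u\lambda_-u^{-1})_{>0},\qquad d(n^{-1})\,n=(n^{-1}\lambda_+n)_{<0}. \tag{R}
$$

*Integration data* are maps $(\gamma_-,\mu_-):X\to G_0\times G$ and $(\gamma_+,\mu_+):Y\to G_0\times G$ satisfying

$$
\mu_\mp^{-1}d\mu_\mp=\gamma_\mp c_\mp\gamma_\mp^{-1}. \tag{2}
$$

Throughout, $\xi_+:X\to G_{>0}$ and $\xi_-:Y\to G_{<0}$ denote arbitrary maps.

### Theorem

**(a) Toda and WZNW.** For $\gamma:X\times Y\to G_0$, the following are equivalent.

- (i) $\gamma$ solves (T).
- (ii) For some integration data, $\mu_+^{-1}\mu_-$ takes values in $\Omega$ and $\gamma=\gamma_+^{-1}(\mu_+^{-1}\mu_-)_0\,\gamma_-$.
- (iii) $\gamma=\psi_0$ for some solution $\psi:X\times Y\to\Omega$ of (W) and (C).

For any data as in (ii), the maps $\psi$ in (iii) are exactly

$$
\psi=\xi_-^{-1}\gamma_+^{-1}\mu_+^{-1}\mu_-\gamma_-\xi_+, \tag{3}
$$

and their outer Gauss factors are

$$
\psi_{<0}=\xi_-^{-1}\gamma_+^{-1}(\mu_+^{-1}\mu_-)_{<0}\,\gamma_+,\qquad
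\psi_{>0}=\gamma_-^{-1}(\mu_+^{-1}\mu_-)_{>0}\,\gamma_-\xi_+. \tag{4}
$$

In (ii) one can always take $\mu_-$ with values in $G_{<0}$, $\mu_+$ with values in $G_{>0}$, and

$$
\gamma_-(x)=\gamma(x,0),\qquad \gamma_+(y)=\gamma(0,0)\gamma(0,y)^{-1},\qquad \mu_\mp(0)=e. \tag{5}
$$

**(b) Linearisation of the Riccati equations.** Let $\lambda_\mp$ be any flat forms, and let the $G$-valued maps $\Phi_\mp$ solve $\Phi_\mp^{-1}d\Phi_\mp=\lambda_\mp$. On a connected open subset of $X$, respectively $Y$, the solutions of (R) are exactly

$$
u=(a\Phi_-)_{>0},\qquad\text{respectively}\qquad n=(\Phi_+^{-1}a)_{<0},
$$

where $a\in G$ is any constant for which the product stays in $\Omega$ on that set. Every initial value is attained.

In particular, if $\psi$ solves the Redheffer–Reid system $d_-\psi=\psi\lambda_-$, $d_+\psi=-\lambda_+\psi$, then $\psi_{>0}$ and $\psi_{<0}$ solve (R) wherever they are defined.

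**(c) The Riccati equations attached to Toda systems.** For any integration data, the forms

$$
\lambda_\mp=\xi_\pm^{-1}\big(c_\mp+\gamma_\mp^{-1}d\gamma_\mp\big)\xi_\pm+\xi_\pm^{-1}d\xi_\pm \tag{6}
$$

are flat and satisfy $(\lambda_-)_{<0}=c_-$ and $(\lambda_+)_{>0}=c_+$. Conversely, all flat forms satisfying these constraints have the form (6) near every point. For the forms (6), the general solutions of (R) are

$$
u=\gamma_-^{-1}(a\mu_-)_{>0}\,\gamma_-\xi_+,\qquad
n=\xi_-^{-1}\gamma_+^{-1}(\mu_+^{-1}a)_{<0}\,\gamma_+, \tag{7}
$$

with an arbitrary constant $a\in G$ in each formula.

The paper [1] leaves domains implicit and works wherever its Gauss decompositions exist. Section 4 shows that the words "near every point" in (c) cannot be omitted, and determines when (6) holds globally.

## 3. Proof

We use one standard fact, the Maurer–Cartan integrability criterion. The Appendix derives it from the theory of linear ordinary differential equations.

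> **(F)** Let $\alpha$ be a $\mathfrak g$-valued form on a convex open set. The equation $g^{-1}dg=\alpha$ has a $G$-valued solution if and only if $\alpha$ is flat. On a connected open set, two solutions differ by a constant left factor. If $\alpha$ takes values in the Lie algebra of a Lie subgroup $K$, each such solution stays in one coset $aK$.

There is also a symmetry: exchange $X$ with $Y$ and the labels $+$ with $-$, reverse the grading, and replace $\psi,\gamma$ by their inverses. This exchanges the two halves of (C), and the two halves of (R) with $u\leftrightarrow n^{-1}$. So we need to treat only one half of each such pair.

### 3.1. The linear system

Given $\gamma:X\times Y\to G_0$, consider the following system for $A,B:X\times Y\to G$:

$$
A^{-1}d_-A=\gamma c_-\gamma^{-1},\qquad B^{-1}d_+B=\gamma^{-1}c_+\gamma. \tag{L}
$$

By (F), if $(A,B)$ is one solution, then the solutions are exactly the pairs $(f(y)A,\ g(x)B)$ with $f,g$ arbitrary $G$-valued maps.

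**Lemma 1.** *The map $\gamma$ solves* (T) *if and only if* (L) *has a solution with $A\gamma=B$.*

*Proof.* With $A=B\gamma^{-1}$, system (L) reads

$$
B^{-1}dB=(\gamma^{-1}d_-\gamma+c_-)+\gamma^{-1}c_+\gamma .
$$

By (F), it is solvable exactly when the right side is flat.

Again by (F), flatness in the $x$-directions means that the first equation of (L) is solvable for each fixed $y$. The components of $\gamma c_-\gamma^{-1}$ commute, so this is the condition $d_-(\gamma c_-\gamma^{-1})=0$. Likewise, flatness in the $y$-directions is the condition $d_+(\gamma^{-1}c_+\gamma)=0$.

For the mixed directions put $p=\gamma^{-1}\partial_{-i}\gamma$ and $q=\gamma^{-1}c_{+j}\gamma$. Since $\partial_{-i}q=[q,p]$, the curvature is

$$
\partial_{-i}q-\partial_{+j}(p+c_{-i})+[p+c_{-i},q]=[c_{-i},q]-\partial_{+j}p .
$$

Its vanishing is the third equation of (T). ∎

**Lemma 2.** *A map with Gauss decomposition $\psi=n\gamma u$ satisfies* (C) *if and only if $(n,u^{-1})$ solves* (L). *This holds for each half separately.*

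*Proof.* Put $\theta=\gamma^{-1}(n^{-1}d_-n)\gamma$, which takes values in $\mathfrak g_{<0}$. The product rule gives

$$
\psi^{-1}d_-\psi=u^{-1}(\theta+\gamma^{-1}d_-\gamma)u+u^{-1}d_-u. \tag{8}
$$

Since $c_-$ has degree $-1$, conjugation by $G_{>0}$ maps $c_-+\mathfrak g_{\ge0}$ onto itself. So (8) lies in $c_-+\mathfrak g_{\ge0}$ exactly when $\theta$ does, that is, when $\theta=c_-$. This is the first equation of (L). The other half follows by symmetry. ∎

### 3.2. Proof of (a)

**(i) ⇒ (ii).** By Lemma 1, take a solution of (L) with $A\gamma=B$. Multiplying both maps on the left by a constant, we may assume that $A(0,0)=e$. Then $B(0,0)=h$, where $h=\gamma(0,0)$. By the last assertion of (F),

$$
n=A(0,y)^{-1}A(x,y)\in G_{<0},\qquad u=B(x,y)^{-1}B(x,0)\in G_{>0}.
$$

Since $A\gamma B^{-1}=e$, the product telescopes:

$$
n\gamma u=A(0,y)^{-1}B(x,0). \tag{9}
$$

Define $\gamma_\mp$ by (5), and put $\mu_-=A(x,0)$ and $\mu_+=B(0,y)h^{-1}$. Restricting (L) to the axes gives (2). As $\mu_\mp(0)=e$, the maps $\mu_-,\mu_+$ take values in $G_{<0},G_{>0}$.

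Restricting $A\gamma=B$ to the axes gives $B(x,0)=\mu_-\gamma_-$ and $A(0,y)=\mu_+\gamma_+$. Thus (9) says that

$$
\mu_+^{-1}\mu_-=\gamma_+\,n\gamma u\,\gamma_-^{-1}.
$$

By (1), this lies in $\Omega$ and has middle factor $\gamma_+\gamma\gamma_-^{-1}$. This proves (ii), with the data (5).

**(ii) ⇒ (iii).** The map (3) is $\psi=\Phi_+(y)^{-1}\Phi_-(x)$, where $\Phi_\mp=\mu_\mp\gamma_\mp\xi_\pm$. By (2) and the product rule, $\Phi_\mp^{-1}d\Phi_\mp$ is the form $\lambda_\mp$ in (6). Hence

$$
\psi^{-1}d_-\psi=\lambda_-\in c_-+\mathfrak g_{\ge0},\qquad
-d_+\psi\,\psi^{-1}=\lambda_+\in c_++\mathfrak g_{\le0}. \tag{10}
$$

This gives (C). It also gives (W), because $\lambda_-$ does not depend on $y$. By (1), $\psi$ takes values in $\Omega$, with middle factor $\gamma$ and outer factors (4).

**(iii) ⇒ (i).** Write $\psi=n\gamma u$. By Lemma 2, $(n,u^{-1})$ solves (L). By (W) and uniqueness in (F), $\psi(x,0)=f(y)\psi(x,y)$ for some map $f$. So $A=f(y)\,n$ and $B=\psi(x,0)\,u^{-1}$ also solve (L), and they satisfy $A\gamma=B$. Lemma 1 gives (T).

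**All maps in (iii).** We have shown that every map (3) satisfies (iii). Let $n\gamma u$ be the one with $\xi_\pm=e$, and let $n'\gamma u'$ be any map in (iii). Both $(n,u^{-1})$ and $(n',u'^{-1})$ solve (L). Hence $n'=\xi_-(y)^{-1}n$ and $u'=u\,\xi_+(x)$, with $\xi_-\in G_{<0}$ and $\xi_+\in G_{>0}$. So $n'\gamma u'$ has the form (3). ∎

### 3.3. Proof of (b)

For any $G_{>0}$-valued map $u$, put $P=\Phi_-u^{-1}$. Then

$$
P^{-1}dP=u\lambda_-u^{-1}-du\,u^{-1}.
$$

So $u$ solves (R) exactly when $P^{-1}dP$ takes values in $\mathfrak g_{\le0}$. By (F), this holds exactly when $aP$ takes values in the group $G_{<0}G_0$ for some constant $a$. Since $a\Phi_-=(aP)u$, this is the statement that $a\Phi_-\in\Omega$ and $u=(a\Phi_-)_{>0}$.

The choice $a=m\,\Phi_-(x_0)^{-1}$ gives the initial value $u(x_0)=m$. The statement for $n$ follows by symmetry.

Finally, the Redheffer–Reid system says that $d(\Phi_+\psi\Phi_-^{-1})=0$, so $\psi=\Phi_+^{-1}a\Phi_-$. Apply the result just proved with $y$ fixed, and then with $x$ fixed. ∎

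### 3.4. Proof of (c)

The forms (6) equal $\Phi_\mp^{-1}d\Phi_\mp$ for $\Phi_\mp=\mu_\mp\gamma_\mp\xi_\pm$. They are therefore flat, and they satisfy the constraints by (10). Substituting these $\Phi_\mp$ into (b) and using (1) gives (7).

Conversely, let $\lambda_-$ be flat with $(\lambda_-)_{<0}=c_-$, and let $x_0\in X$. Solve $\Phi_-^{-1}d\Phi_-=\lambda_-$ with $\Phi_-(x_0)=e$. Near $x_0$ the map $\Phi_-$ takes values in $\Omega$. Call its Gauss factors $\mu_-,\gamma_-,\xi_+$. The first half of Lemma 2 gives (2), and (8) becomes (6). The statement for $\lambda_+$ follows by symmetry. ∎

This completes the proof of the theorem.

## 4. Complements

**When (6) holds globally.** A flat form $\lambda_-$ with $(\lambda_-)_{<0}=c_-$ has the form (6) on all of $X$ if and only if its Riccati equation has a solution on all of $X$.

Indeed, if (6) holds, then $\xi_+$ is such a solution. Conversely, given such a solution, (b) provides a constant $a$ with $a\Phi_-(X)\subset\Omega$. The argument of §3.4 then applies to $a\Phi_-$ on all of $X$.

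The condition can fail. Take $G=\mathrm{PSL}_2(\mathbb R)$ with the principal grading, $X=\mathbb R$, and

$$
\lambda_-=\begin{pmatrix}0&-1\\1&0\end{pmatrix}dx,\qquad u=\begin{pmatrix}1&U\\0&1\end{pmatrix}.
$$

The Riccati equation is $U'=-1-U^2$, which has no real solution on all of $\mathbb R$.

**The matrix formulas of [1].** Take $G=\mathrm{GL}_N(\mathbb C)$ with the two-block grading. Write $\gamma_\mp=\operatorname{diag}(\beta_{\mp1},\beta_{\mp2})$ and normalise $\mu_\mp(0)=e$. In the two formulas (7), choose respectively

$$
a=\begin{pmatrix}I&-m_-\\0&I\end{pmatrix},\qquad a=\begin{pmatrix}I&0\\m_+&I\end{pmatrix}.
$$

Since $(g_{>0})_{12}=g_{11}^{-1}g_{12}$ and $(g_{<0})_{21}=g_{21}g_{11}^{-1}$, we obtain

$$
u_{12}=(\xi_+)_{12}-\beta_{-1}^{-1}\big(I-m_-(\mu_-)_{21}\big)^{-1}m_-\,\beta_{-2},
$$

$$
n_{21}=-(\xi_-)_{21}+\beta_{+2}^{-1}\,m_+\big(I-(\mu_+)_{12}m_+\big)^{-1}\beta_{+1}.
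$$

These are formulas (7.9) and (7.10) of [1], with the sign of $(\xi_-)_{21}$ corrected. We have also corrected two evident misprints in stating the theorem: (5.1) of [1] should read $\partial_i\psi=\psi\lambda_i$, and the second constraint in (7.6) should read $(\lambda_{+i})_{>0}=c_{+i}$.

## Appendix: proof of (F)

Flatness is necessary by the equality of mixed partial derivatives. If $g$ and $\tilde g$ are two solutions, then $d(g\tilde g^{-1})=0$, which gives uniqueness up to a constant left factor.

Now let $\alpha$ be flat with values in the Lie algebra of $K$, on a convex open set which we may assume contains $0$. Put

$$
p(t,z)=\sum_j z^j\alpha_j(tz),\qquad q_i(t,z)=t\,\alpha_i(tz),\qquad 0\le t\le1 .
$$

The linear equation $\partial_tg=gp$ with $g(0,z)=e$ has a solution in $K$ that depends smoothly on $z$. Flatness gives $\partial_tq_i-\partial_ip+[p,q_i]=0$. Therefore $w_i=\partial_ig-gq_i$ satisfies $\partial_tw_i=w_ip$. Since $w_i$ vanishes at $t=0$, it vanishes identically. At $t=1$ this says $\partial_ig=g\alpha_i$.

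Taking $K=G$ proves existence. For general $K$, uniqueness shows that every solution is locally a constant times a $K$-valued map. Its coset is then locally constant, and hence constant on a connected set. ∎

## References

1. L. A. Ferreira, J. F. Gomes, A. V. Razumov, M. V. Saveliev, A. H. Zimerman, *Riccati-type equations, generalised WZNW equations, and multidimensional Toda systems*, arXiv:math-ph/9807017.
2. A. V. Razumov, M. V. Saveliev, *Multidimensional Toda type systems*, arXiv:hep-th/9609031.
3. A. N. Leznov, M. V. Saveliev, *Group-Theoretical Methods for Integration of Nonlinear Dynamical Systems*, Birkhäuser, 1992.
4. J. Balog, L. Fehér, L. O'Raifeartaigh, P. Forgács, A. Wipf, *Toda theory and W-algebra from a gauged WZNW point of view*, Ann. Physics 203 (1990), 76–136.
5. J.-L. Gervais, L. O'Raifeartaigh, A. V. Razumov, M. V. Saveliev, *Gauge conditions for the constrained-WZNW–Toda reductions*, arXiv:hep-th/9211088.
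6. A. Bilal, *Non abelian Toda theory: a completely integrable model for strings on a black hole background*, arXiv:hep-th/9312108.
7. J.-L. Gervais, M. V. Saveliev, *Black holes from non-abelian Toda theories*, Phys. Lett. B 286 (1992), 271.
8. L. A. Ferreira, J. L. Miramontes, J. Sánchez Guillén, *Solitons, tau-functions and Hamiltonian reduction for non-abelian conformal affine Toda theories*, arXiv:hep-th/9412127.
9. I. M. Krichever, *An analogue of d'Alembert's formula for the equations of the principal chiral field and for the sine-Gordon equation*, Dokl. Akad. Nauk SSSR 253 (1980), 288–292.
10. P. Etingof, I. Gelfand, V. Retakh, *Factorization of differential operators, quasideterminants, and nonabelian Toda field equations*, arXiv:q-alg/9701008.
11. J. F. Cariñena, J. de Lucas, *Lie systems: theory, generalisations, and applications*, arXiv:1103.4166.
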